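\documentclass[a4paper,11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\co}{\text{co-}}
\newcommand{\Left}{\operatorname{left}}
\newcommand{\Right}{\operatorname{right}}
\newcommand{\dAM}{\mathrm{dAM}}
\newcommand{\dMAM}{\mathrm{dMAM}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{\bf The Local Hierarchy \\ Does Not Collapse to Its Second Level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\renewcommand{\abstractname}{\vspace{-\baselineskip}}
\begin{abstract}
\noindent\textbf{Abstract.}
The local hierarchy of Feuilloley, Fraigniaud and Hirvonen carries the alternation of Reiter's distributed graph automata over to networks with identifiers and certificates of logarithmic size. Since its introduction, it has been open whether this hierarchy collapses to its second level. We show that it does not, and that the second level is not closed under complementation. There is a decidable property of unlabeled graphs that takes $O(\log\log n)$ bits per node with three alternating moves, but $\Omega(n)$ bits with two. The lower bound is nearly maximal, since two moves with $O(n\log n)$ bits suffice for every decidable property. Each further move can likewise yield a doubly exponential saving. As an application, we obtain an exponential separation between distributed interactive proofs with two and with three turns.

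\bigskip
\noindent\textbf{Keywords.}
Graphs, Alternation, Distributed decision, Local certification, Interactive proofs
\end{abstract}

\tableofcontents

\section{Introduction}

A node that sees only its own surroundings can say little about the network as a whole. It can say much more if it receives a certificate from a prover~\cite{KKP10,GS16}, and more still if a prover and a disprover hand out certificates in turns. Reiter~\cite{Rei14} introduced this kind of alternation for networks of anonymous finite-state machines. He showed that the resulting distributed graph automata capture monadic second-order logic, and that they lose much of their power when alternation is removed. This raises the question of what each single alternation contributes.

For certificates whose size does not grow with the network, the answer is known: the corresponding hierarchies are infinite~\cite{MST02,Rei24,MRST26}. The standard model of local certification is far more generous, however. It grants unique identifiers, unlimited local computation, and certificates of $O(\log n)$ bits in a network of $n$ nodes. Taking Reiter's automata as their starting point, Feuilloley, Fraigniaud and Hirvonen~\cite{FFH16} added alternation to that model and obtained the \emph{local hierarchy}
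\[
  \Lambda_0\subseteq\Lambda_1\subseteq\Lambda_2\subseteq\Lambda_3\subseteq\cdots,
\]
where the index counts the moves of the two players. They showed that the first two inclusions are strict. They asked whether the hierarchy is infinite and, specifically, whether $\Lambda_2\neq\Lambda_3$.

The usual way to prove a lower bound is to split the network along a narrow cut, and to count the possible behaviors of one side. With two moves and $O(\log n)$ bits, there are already more behaviors than graphs, so this argument yields nothing. The difficulty has since been linked to the polynomial hierarchy of communication complexity~\cite{FH18}, whose second level has resisted all attempts at separation~\cite{BFS86,Wat26}. Recent work accordingly describes separations in the local hierarchy as out of reach~\cite{MRST26}.

\paragraph{Contribution.}
We prove, without any unproven assumption, that
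\[
  \Lambda_2\neq\co\Lambda_2 \qquad\text{and}\qquad \Lambda_2\neq\Lambda_3 .
\]
The separating languages are decidable sets of unlabeled graphs, and the gap is large. One of them can be verified in three moves with $O(\log\log n)$ bits per node, but requires $\Omega(n)$ bits in two moves. For comparison, we show that no decidable language requires more than $O(n\log n)$ bits in two moves. Another language takes a \emph{single bit} per node in each of three moves, in an anonymous network, and still requires $\Omega(n/\log\log n)$ bits in two moves.

These are the first cases of a theorem about all levels. For every $k\ge2$, passing from $k$ to $k+1$ moves can reduce the certificate size from $\Omega(\log^{(k-2)}n)$ to $O(\log^{(k)}n)$, where $\log^{(i)}$ is the $i$-fold logarithm. The same construction shows that distributed interactive proofs with three turns can be exponentially shorter than those with two.

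We do not settle unconditionally whether the hierarchy with $O(\log n)$-bit certificates is infinite. We do observe that it is strict at every level unless the polynomial-time hierarchy collapses.

\paragraph{Structure.}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:main} contains the construction, the lower bound and the separation results. Section~\ref{sec:ip} applies the construction to interactive proofs, and closes with its limitations and with related work.

\section{Preliminaries}\label{sec:prelim}

We write $[m]$ for $\{1,\dots,m\}$ and take logarithms to base $2$. As integer versions of the iterated logarithms, we use the nondecreasing functions
\[
  \lambda_0(n)=n, \qquad \lambda_{i+1}(n)=\lceil\log\lambda_i(n)\rceil+1 .
\]
For fixed $i$ and large $n$, we have $\lambda_i(n)=\log^{(i)}n+O(1)$.

\subsection{Graphs and Verifiers}

Input graphs are finite, simple, undirected and connected, and $n$ denotes the number of nodes. A \emph{language} is a decidable set of graphs that is closed under isomorphism. The model of~\cite{FFH16} also permits node labels of $O(\log n)$ bits. We use labels only in Proposition~\ref{prop:ph}.

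The nodes carry distinct \emph{identifiers} from a range $[N]$, where $N\ge n$ is a fixed polynomial in $n$. A \emph{move of size $s$} assigns to each node a \emph{certificate}, which is a bit string of length at most $s$.

\begin{definition}[Verifier]
A \emph{$k$-move verifier} of radius $r\ge1$ is an algorithm executed by every node $v$ after $k$ moves have been made. It receives the subgraph induced by the nodes at distance at most $r$ from $v$, with $v$ distinguished, together with the identifiers and the $k$ certificates of these nodes. It then accepts or rejects. A verifier is \emph{anonymous} if it ignores the identifiers.
\end{definition}

The radius is a constant. Our lower bounds remain valid for verifiers that know $n$ and are not computable.

We shall twice use the following standard device~\cite{KKP10,GS16}. To \emph{announce} a string means to include it in every certificate, each node checking that it agrees with its neighbors. To \emph{point to} a node $u$ means to announce its identifier, and to give every node its distance from $u$. A node with a positive distance value checks that some neighbor has a smaller one, and a node with value $0$ checks that it has the announced identifier. If these checks succeed, then a node with that identifier exists. Pointing costs $O(\log n)$ bits.

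\subsection{The Local Hierarchy}

A $k$-move verifier and a function $s\colon\mathbb N\to\mathbb N$ define a game on every graph with identifiers. Two players, \emph{Eve} and \emph{Adam}, alternately make a total of $k$ moves of size $s(n)$, and Eve makes the last one. She wins if all nodes accept, and otherwise Adam wins. We say that a player \emph{wins the game} if that player has a winning strategy. The player who makes the first move is called the \emph{opener}. Thus the opener is Eve if $k$ is odd, and Adam if $k$ is even.

\begin{definition}[Local Hierarchy~\cite{FFH16}]
A language $L$ belongs to $\Lambda_k[s]$ if there is a $k$-move verifier such that, for every graph $G$ and every assignment of identifiers, Eve wins the game on $G$ with moves of size $s(n)$ if and only if $G\in L$. We set
\[
  \Lambda_k=\bigcup_{c\in\mathbb N}\Lambda_k\bigl[\lfloor c\log n\rfloor\bigr],
\]
and write $\co\Lambda_k$ for the class of complements of languages in $\Lambda_k$.
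\end{definition}

We also write $\Lambda_k[o(f)]$ for the union of the classes $\Lambda_k[s]$ with $s=o(f)$, and similarly with $O(f)$. Note that an anonymous verifier and a computable function $s$ always define a language, namely the set of graphs on which Eve wins.

In~\cite{FFH16}, the classes $\Lambda_2$ and $\Lambda_3$ are also called $\Pi_2$ and $\Sigma_3$. It is shown there (Theorems~1 and~2 and Corollary~3 of the arXiv version) that an extra final move by Adam does not enlarge $\Lambda_k$ for $k\ge 1$, and that
\begin{equation}\label{eq:ladder}
  \Lambda_k\cup\co\Lambda_k\;\subseteq\;\Lambda_{k+1}\cap\co\Lambda_{k+1}
  \qquad\text{for all }k.
\end{equation}

\section{Separating the Levels}\label{sec:main}

\subsection{Informal Description}

Our graphs contain two distant nodes of degree $d=\Theta(n)$, called \emph{hubs}. The neighborhood of a hub induces a graph, its \emph{code}, which carries $\Theta(d^2)$ bits of information. To every code we assign, once and for all, a random set of about $2^{d/2}$ strings of length $d$, called \emph{keys}. The network has to decide whether its two hubs have a key in common. The argument rests on three observations.

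\paragraph{A common key is easy to defend.}
A player can write a key on the neighbors of each hub, one bit per node. If the two keys differ, the opponent exposes this by naming a position, and only that position has to travel through the network. So Eve can establish a common key in three moves, and Adam can do so in two.

\paragraph{The first move is short compared to the graph.}
Suppose that Eve could establish a common key in two moves with $O(\log n)$ bits. Then Adam has a winning first move for every pair of codes without a common key. There are $2^{\Theta(n^2)}$ such pairs, but only $2^{O(n\log n)}$ first moves. Hence a single first move must work for very many pairs.

\paragraph{What remains is short compared to the key sets.}
Once that move is fixed, each side of the network is summarized by the set of certificates that it can accept at the cut. This summary has polynomial length. It may well be longer than the code, which is why counting behaviors fails. But it is much shorter than a list of the keys. We show that such summaries cannot guarantee, for many pairs at once, that the key sets are disjoint.

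\subsection{Codes and Keys}

For a multiple $d$ of $8$, we set
\[
  K=2^{d},\qquad M=2^{d^2/4},\qquad \ell=2^{d/8}.
\]
Consider the graphs on the node set $[d]$ that have no nontrivial automorphism, and in which all degrees lie between $2$ and $d-2$. As $d$ grows, almost all graphs have the first property~\cite{ER63}, and clearly almost all have the second. For large $d$, they therefore form at least $2^{d(d-1)/2}/(2\cdot d!)\ge 2M$ isomorphism classes. We represent each class by its lexicographically least member. Let $X_d$ consist of the first $M$ representatives, and $Y_d$ of the next $M$. These are the \emph{left codes} and the \emph{right codes}.

The next definition describes what can be expressed by short summaries.

\begin{definition}[Simple Relation]
A relation $Z\subseteq X_d\times Y_d$ is \emph{simple} if there are sets $a_i(x)\subseteq[\ell]$ and $b_i(y)\subseteq[\ell]$, for $i\in[\ell]$, $x\in X_d$ and $y\in Y_d$, such that
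\[
  (x,y)\in Z \iff a_i(x)\cap b_i(y)=\emptyset \ \text{ for more than $\ell/2$ indices $i$.}
\]
\end{definition}

In particular, a relation of the form $\{(x,y)\mid a(x)\cap b(y)=\emptyset\}$ is simple if the sets are drawn from a universe of at most $\ell$ elements. This special case suffices until Section~\ref{sec:ip}.

\begin{lemma}[Key Assignment]\label{lem:keys}
For every sufficiently large multiple $d$ of $8$, one can assign to each code $z\in X_d\cup Y_d$ a nonempty set $F(z)\subseteq\{0,1\}^d$ such that the relation
\[
  D_d=\{(x,y)\in X_d\times Y_d \mid F(x)\cap F(y)=\emptyset\}
\]
has the following properties:
\begin{enumerate}[label=(\roman*),itemsep=0ex]
\item $|D_d|\ge M^2/2$, and
\item every simple relation $Z\subseteq D_d$ satisfies $|Z|\le 2KM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=2^{d/2-1}$. For each code $z$, draw $t$ uniform samples from $\{0,1\}^d$, all independently, and let $F(z)$ be the set of their values. Two given codes have a common key with probability at most $t^2/K=1/4$. By Markov's inequality, (i) fails with probability at most $1/2$. It remains to show that (ii) fails with probability $o(1)$ as $d\to\infty$.

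\emph{Step 1: many codes cover many keys.}
Say that $X_d$ \emph{expands} if, for any $K$ distinct codes in $X_d$, the union of their key sets has more than $K/2$ elements. Define the same for $Y_d$. For $K$ given codes and a given set of $K/2$ strings, all $tK$ samples fall into that set with probability $2^{-tK}$. So the probability that one of the two sides does not expand is at most
\[
  2\cdot M^{K}\cdot 2^{K}\cdot 2^{-tK}\;=\;2\cdot 2^{-K(t-d^2/4-1)}\;=\;o(1).
\]

\emph{Step 2: large simple relations contain cores.}
A \emph{core} is a bipartite graph with nonempty sides $X'\subseteq X_d$ and $Y'\subseteq Y_d$ and minimum degree at least $K$, whose edge set is $Z\cap(X'\times Y')$ for some simple relation $Z$. This notion does not depend on $F$. Every simple relation $Z$ with $|Z|>2KM$ contains the edge set of a core. Indeed, view $Z$ as a bipartite graph on $2M$ vertices, and repeatedly delete a vertex of degree less than $K$. This removes at most $2KM$ edges, so something is left.

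The \emph{size} of a core is $\max(|X'|,|Y'|)$. A core is determined by listing its vertices, each with its $\ell$ subsets of $[\ell]$. Allowing repetitions in the two lists, we see that there are at most
\[
  \bigl(M\cdot2^{\ell^2}\bigr)^{2p}\;=\;2^{2p\,(d^2/4+2^{d/4})}\;\le\;2^{tp/2}
\]
cores of size $p$, provided that $d$ is large.

\emph{Step 3: no core lies in $D_d$.}
Fix a core of size $p$. By symmetry, assume that $|X'|=p$. Condition on any outcome of the samples for $Y_d$ under which $Y_d$ expands. If all edges of the core lie in $D_d$, then for each $x\in X'$ the set $F(x)$ avoids the key sets of at least $K$ right codes, and hence avoids more than half of all strings. This has probability at most $2^{-t}$, independently for the $p$ choices of $x$. So with probability at most $2^{-tp}$, both sides expand and the core lies in $D_d$.

Summing over all cores and adding the bound from Step~1, we find that (ii) fails with probability at most $o(1)+\sum_{p\ge1}2^{-tp/2}=o(1)$.
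\end{proof}

We fix a threshold $d^*\ge16$ above which the codes exist and the lemma holds, and call the multiples of $8$ above $d^*$ \emph{admissible}. For each admissible $d$, we use the lexicographically first assignment $F$ with properties (i) and (ii). It can be computed from $d$ by exhaustive search. The two properties give:
\begin{equation}\label{eq:cover}
  \text{$D_d$ is not a union of fewer than $\dfrac{M}{4K}=2^{d^2/4-d-2}$ simple relations.}
\end{equation}

\subsection{Dumbbells and the Key Game}

\begin{definition}[Hub]
A node of a graph is a \emph{left hub} with code $x\in X_d$ if its degree $d$ is admissible and its neighbors induce a graph isomorphic to $x$. \emph{Right hubs} are defined in the same way, with $Y_d$ in place of $X_d$.
\end{definition}

Since codes have no nontrivial automorphisms, the isomorphism is unique. It numbers the neighbors of a hub from $1$ to $d$, without any reference to identifiers.

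From now on, $w$ denotes a computable function with $1\le w(d)\le\sqrt d$.

\begin{definition}[Dumbbell]
Let $d$ be admissible, $x\in X_d$ and $y\in Y_d$. The \emph{dumbbell} $G_w(x,y)$ consists of
\begin{itemize}[itemsep=0ex]
\item disjoint copies of $x$ and $y$,
\item a node $u$ adjacent to all nodes of $x$, and a node $v$ adjacent to all nodes of $y$, and
\item for each $p\in[w(d)]$, a path with $2\lceil\sqrt d\,\rceil$ new inner nodes, called a \emph{wire}, that joins node $p$ of $x$ to node $p$ of $y$.
\end{itemize}
\end{definition}

The number of nodes depends only on $d$ and $w$, and satisfies $2d\le n\le5d$. The nodes of degree $2$ are exactly the inner nodes of the wires. The nodes $u$ and $v$ are hubs with codes $x$ and $y$, and there are no other hubs. Indeed, the neighborhood of an endpoint of a wire contains an isolated node, and the neighborhood of any other node of $x$ or $y$ contains a node adjacent to all the others. Neither happens in a code.

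To compare two keys, we turn an inequality between strings into an intersection between sets of shorter strings. For $a=a_0\cdots a_{m-1}\in\{0,1\}^m$, let
\[
  \Left(a)=\{\langle p,a_p\rangle\mid 0\le p<m\},\qquad
  \Right(a)=\{\langle p,1-a_p\rangle\mid 0\le p<m\},
\]
where each pair is written as a string of $\lceil\log m\rceil+1$ bits. For strings $a$ and $b$ of equal length,
\begin{equation}\label{eq:flip}
  \Left(a)\cap\Right(b)=\emptyset \iff a=b .
\end{equation}

\begin{definition}[Key Verifier]
For $j\ge1$, the anonymous $j$-move verifier $\V_{j,w}$ of radius $1$ behaves as follows.
\begin{itemize}
\item A node of degree $2$ accepts if and only if its last certificate equals those of both neighbors.
\item A hub of degree $d$ with code $z$ sets $S_1=F(z)$, and does the following for $i=1,\dots,j-1$. It reads the first bits of the $i$-th certificates of its neighbors $1,\dots,d$ as a number $\nu<2^d$, an empty certificate counting as $0$. It \emph{selects} the element $a$ of $S_i$ that has index $\nu\bmod|S_i|$ in lexicographic order, counting from $0$. It then sets $S_{i+1}=\Left(a)$ if it is a left hub, and $S_{i+1}=\Right(a)$ if it is a right hub.

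Finally, the hub accepts if and only if the concatenation of the last certificates of its neighbors $1,\dots,w(d)$ belongs to $S_j$.
\item Every other node accepts.
\end{itemize}
\end{definition}

\begin{lemma}[Key Game]\label{lem:game}
Suppose that $s(n)\cdot w(d)\ge\lambda_{j-1}(d)$. Then the opener wins the game of $\V_{j,w}$ on $G_w(x,y)$ with moves of size $s(n)$ if and only if $(x,y)\notin D_d$.
\end{lemma}

\begin{proof}
Write $S_i$ and $S_i'$ for the sets computed by the left and the right hub. They are determined by the first $i-1$ moves, and they are nonempty sets of strings of length $\lambda_{i-1}(d)\le d$. The two hubs have disjoint neighborhoods, and $s(n)\ge1$. So in move $i<j$, the player can make the hubs select any pair in $S_i\times S_i'$.

We show by downward induction that the player about to make move $i$ wins if and only if $S_i\cap S_i'\ne\emptyset$. The case $i=1$ is the lemma.

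Move $j$ belongs to Eve. If all nodes accept, then her certificates are constant along each wire, including its endpoints. So both hubs read the same string, and it lies in $S_j\cap S_j'$. Conversely, she can cut any string of $S_j\cap S_j'$ into $w(d)$ pieces of length at most $s(n)$, and win by writing the $p$-th piece on all nodes of the $p$-th wire.

Now let $i<j$. By the induction hypothesis, the player making move $i$ wins if and only if there are $a\in S_i$ and $b\in S_i'$ with $\Left(a)\cap\Right(b)=\emptyset$. By~\eqref{eq:flip}, this means that $S_i\cap S'_i\neq\emptyset$.
\end{proof}

\subsection{The Lower Bound}\label{sec:lower}

We now show that it is much more expensive for the opener to defend the opposite claim, namely that there is \emph{no} common key.

Fix a verifier of radius $r$, a size function $s$, and an admissible $d$ with $\sqrt d>r$. We abbreviate $s(n)$ and $w(d)$ to $s$ and $w$. All dumbbells $G_w(x,y)$ with $(x,y)\in X_d\times Y_d$ have the same node set, and we give them the same identifiers $1,\dots,n$. They then also have the same set of possible moves.

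Deleting the middle edge of every wire splits the nodes into a left part $A$ and a right part $B$. Let the \emph{interface} $I$ consist of the $2r$ middle nodes of every wire. The nodes of $A$ see only the subgraph induced by $A\cup I$, which does not depend on $y$. The nodes of $B$ see only the subgraph induced by $B\cup I$, which does not depend on $x$. Let $C$ be the set of restrictions of moves to $I$, so that
\[
  q:=|C|\le 2^{2rw(s+1)} .
\]
Define $\ell_0=2q$ and $\ell_{i+1}=q\cdot2^{\ell_i}$.

\begin{lemma}[Fixing the First Move]\label{lem:residual}
Suppose that the verifier has $k\ge2$ moves, and that $\ell_{k-2}\le\ell$. Then, for every move $c$, the relation
\[
  Z_c=\{(x,y)\mid \text{$c$ is a winning first move for the opener on } G_w(x,y)\}
\]
is simple.
\end{lemma}

\begin{proof}
Let $T_0=\{0,1\}$, and let $T_{i+1}$ be the power set of $C\times T_i$. Then $|C\times T_i|=\ell_i$. For a sequence $h$ of $k-i$ moves, we define its \emph{left type} $\alpha_i(x,h)\in T_i$. The value $\alpha_0(x,h)$ is $1$ if and only if all nodes of $A$ accept, and
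\[
  \alpha_{i+1}(x,h)=\bigl\{\,\bigl(c'|_I,\ \alpha_i(x,hc')\bigr)\bigm| c'\text{ is a move}\,\bigr\}.
\]
By induction, the left type depends only on $x$ and on the restriction of $h$ to $A\cup I$. The \emph{right type} $\beta_i(y,h)$ is defined in the same way from $B$.

Any two moves that agree on $I$ can be merged into one move that agrees with the first on $A\cup I$, and with the second on $B\cup I$. Hence, from a position with types $(\alpha,\beta)\in T_{i+1}\times T_{i+1}$, the pairs of types that can be reached in one move are exactly
\[
  \{(\alpha',\beta')\mid (e,\alpha')\in\alpha\text{ and }(e,\beta')\in\beta\text{ for some }e\in C\}.
\]
Call these pairs the \emph{successors} of $(\alpha,\beta)$. Declare a pair in $T_0\times T_0$ to be won by Eve if it is $(1,1)$, and by Adam otherwise. Declare a pair in $T_{i+1}\times T_{i+1}$ to be won by the player who makes move $k-i$ if that player wins some successor, and by the other player otherwise. By induction, every position is won by the player who wins its pair of types.

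Now fix the first move $c$. Let $a(x)=\alpha_{k-1}(x,c)$. Let $b(y)$ be the set of all $(e,\alpha')\in C\times T_{k-2}$ for which there is some $(e,\beta')\in\beta_{k-1}(y,c)$ such that $(\alpha',\beta')$ is won by the opener's opponent. The opponent has a winning reply to $c$ if and only if $a(x)\cap b(y)\neq\emptyset$. So $Z_c=\{(x,y)\mid a(x)\cap b(y)=\emptyset\}$, and these sets lie in a universe of $\ell_{k-2}\le\ell$ elements.
\end{proof}

\begin{lemma}[Cost of Disjointness]\label{lem:lower}
For all $k\ge2$ and $r\ge1$, there is a constant $\gamma>0$ such that the following holds for all sufficiently large admissible $d$. Consider a $k$-move verifier of radius $r$ and moves of size $s$. If the opener wins on $G_w(x,y)$ precisely for the pairs $(x,y)\in D_d$, then
\[
  w\cdot(s+1)\;\ge\;\gamma\cdot\lambda_{k-2}(n).
\]
\end{lemma}

\begin{proof}
First suppose that $\ell_{k-2}\le\ell$. The relation $D_d$ is the union of the relations $Z_c$, which are simple by Lemma~\ref{lem:residual}. There are at most $2^{(s+1)n}$ moves $c$, so~\eqref{eq:cover} gives
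\[
  (s+1)\,n\;\ge\; d^2/4-d-2 .
\]
As $n\le5d$, we get $s+1=\Omega(n)$. This suffices, because $\lambda_{k-2}(n)\le n$.

Now suppose that $\ell_{k-2}>\ell=2^{d/8}$. Since $q\le\ell_i\le2^{\ell_i}$, we have $4\ell_{i+1}\le2^{2\ell_i+2}\le2^{4\ell_i}$ for all $i$. Taking $k-1$ logarithms yields
\[
  \log^{(k-2)}(d/8)\;<\;\log^{(k-1)}(4\ell_{k-2})\;\le\;\log(4\ell_0)\;\le\;2rw(s+1)+3 .
\]
The left-hand side is $\Theta(\lambda_{k-2}(n))$ and tends to infinity, which gives the claim.
\end{proof}

\subsection{Hierarchy and Closure Properties}

\begin{theorem}[Every Move Helps]\label{thm:main}
Let $k\ge2$, and let $s$ be a computable function.
\begin{enumerate}[label=(\alph*),itemsep=0.3ex]
\item If $s(n)\ge\lambda_k(n)$ for all large $n$, then some language in $\Lambda_{k+1}[s]$ lies outside $\Lambda_k[o(\lambda_{k-2})]$.
\item If $s(n)\ge1$ for all large $n$, then some language in $\Lambda_{k+1}[s]$ lies outside $\Lambda_k[o(\lambda_{k-2}/\lambda_k)]$.
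\item If $s(n)\ge\lambda_{k-1}(n)$ for all large $n$, then the complement of some language in $\Lambda_k[s]$ lies outside $\Lambda_k[o(\lambda_{k-2})]$.
\end{enumerate}
In each case, the language consists of unlabeled graphs and has an anonymous verifier of radius~$1$.
\end{theorem}

\begin{proof}
For (a), take $w(d)=1$. For (b), take $w(d)=\min(\lambda_k(d),\lfloor\sqrt d\rfloor)$, which equals $\lambda_k(d)$ for large $d$. In both cases, let $L\in\Lambda_{k+1}[s]$ be the language defined by $\V_{k+1,w}$ and $s$.

For large $d$, Lemma~\ref{lem:game} says that the opener of this game wins on $G_w(x,y)$ if and only if $(x,y)\notin D_d$. A game with $k$ moves is opened by the other player. So in any $k$-move game for $L$, the opener wins on $G_w(x,y)$ if and only if $(x,y)\in D_d$. By Lemma~\ref{lem:lower}, the size function $s'$ of such a game satisfies $s'(n)+1\ge\gamma\lambda_{k-2}(n)/w(d)$ for infinitely many $n$. This proves (a). It also proves (b), because $w(d)\le\lambda_k(n)$ and $\lambda_{k-2}/\lambda_k$ tends to infinity.

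For (c), take $w(d)=1$, and let $L\in\Lambda_k[s]$ be defined by $\V_{k,w}$ and $s$. For large $d$, the opener again wins if and only if $(x,y)\notin D_d$. In a $k$-move game for the complement of $L$, the opener is the same player, but the winner is reversed on every graph. So Lemma~\ref{lem:lower} applies as before.
\end{proof}

The case $k=2$ answers the question about $\Lambda_2$ and $\Lambda_3$ posed in~\cite{FFH16}.

\begin{corollary}[$\Lambda_2\neq\Lambda_3$]\label{cor:main}
The classes $\Lambda_2$ and $\co\Lambda_2$ are incomparable. Both are strictly contained in $\Lambda_3\cap\co\Lambda_3$, and hence in $\Lambda_3$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(c) with $k=2$ and $s(n)=\lfloor2\log n\rfloor$. We obtain a language in $\Lambda_2$ whose complement is not even in $\Lambda_2[o(n)]$. The language and its complement show that the two classes are incomparable. The rest follows from~\eqref{eq:ladder}.
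\end{proof}

For $k=2$, the linear lower bound is within a logarithmic factor of the largest one that any language could have.

\begin{proposition}[Collapse for Long Certificates]\label{prop:all}
Every language of unlabeled graphs belongs to $\Lambda_2[O(n\log n)]$.
\end{proposition}

\begin{proof}
Let $L$ be a language. A node without neighbors decides on its own, so assume that $n\ge2$. We read each of Adam's certificates as a mark bit followed by a string. Call a node $v$ an \emph{accuser} if it is marked and the strings of its neighbors, concatenated in the order of their identifiers, form the edge list of a connected graph $G_v\notin L$ whose nodes are integers.

Eve announces one of two answers. The first is that there is no accuser, which every node checks for itself. In the second, she points to nodes $v$ and $u$, and announces the set of identifiers of the neighbors of $u$. The node $u$ checks that this set is correct. The node $v$ checks that it is an accuser, and that the set differs from the neighborhood of $u$'s identifier in $G_v$. That neighborhood is taken to be empty if the identifier does not occur.

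Suppose that the input graph $G$ lies in $L$, and that $v$ is an accuser. If every node of $G$ had its true neighborhood in $G_v$, then $G$ would be a component of the connected graph $G_v$, and thus equal to it. This is impossible, so Eve finds a suitable $u$ and wins.

If $G\notin L$, then Adam marks a single node $v$ of maximum degree $\Delta$, and spreads the true edge list over its neighbors. There are at most $n\Delta/2$ edges, so $O(n\log n)$ bits per neighbor suffice. Both of Eve's answers then fail.
\end{proof}

For $k\ge3$, the bounds in Theorem~\ref{thm:main} do not exceed $O(\log n)$, so they do not separate $\Lambda_k$ from $\Lambda_{k+1}$. For those levels we have only the following conditional result. It holds even though local computation is unrestricted.

\begin{proposition}[Higher Levels]\label{prop:ph}
If $\Lambda_k=\Lambda_{k+1}$ for some $k\ge1$, then the polynomial-time hierarchy collapses.
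\end{proposition}

\begin{proof}
Consider quantified Boolean formulas with $k+1$ alternating blocks, the last of which is existential, and with a matrix in 3-CNF. Deciding their truth is complete for $\Sigma^p_{k+1}$ or $\Pi^p_{k+1}$, depending on the parity of $k$~\cite{Sto76,Wra76}.

We encode such a formula as a connected labeled graph of maximum degree at most $3$. Each variable becomes a path. Its first node is labeled with the block of the variable, and it has one further node for each occurrence, labeled with the sign of that occurrence. Each clause becomes a node adjacent to its occurrences. The first nodes of consecutive variables are joined through auxiliary nodes.

The verifier reads only the first bit of each certificate. It checks that the bits of the last move are constant along each variable path, and that they satisfy every clause. The first node of a variable in block $i$ also checks that its bits from move $i$ and from the last move agree. These checks could be performed by a distributed graph automaton. They define a language in $\Lambda_{k+1}$ that contains an encoding if and only if the formula is true.

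Suppose that this language is in $\Lambda_k$. In a graph of maximum degree $3$, the entire view of a node consists of $O(\log n)$ bits. For each $n$, the verifier is therefore a table of polynomial size, which can be supplied as advice. So the truth problem lies in $\Sigma_k^p/\mathrm{poly}$ or in $\Pi_k^p/\mathrm{poly}$. Either way, $\Pi^p_k\subseteq\Sigma^p_k/\mathrm{poly}$. By Yap's theorem~\cite{Yap83}, this inclusion implies that the polynomial-time hierarchy equals $\Sigma_{k+2}^p$.
\end{proof}

\subsection{Summary and Discussion}

Together with the separations in~\cite{FFH16}, we now have
\[
  \Lambda_0\subsetneq\Lambda_1\subsetneq\Lambda_2\subsetneq\Lambda_3 .
\]
Table~\ref{tab:sizes} lists the certificate sizes behind the last separation and the next cases of Theorem~\ref{thm:main}. On dumbbells with one wire, Lemma~\ref{lem:lower} is tight for every $k$. Indeed, a $k$-move verifier can ignore the first move and run $\V_{k-1,w}$ with $\lambda_{k-2}(n)$ bits.

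\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
Eve's claim & 2 moves & 3 moves & 4 moves\\
\midrule
the hubs share a key & $\Theta(n)$ & $O(\log\log n)$ & $\Theta(\log\log n)$\\
the hubs share no key & $O(\log n)$ & $\Theta(\log n)$ & $O(\log\log\log n)$\\
\bottomrule
\end{tabular}
\caption{Certificate sizes on dumbbells with one wire.}
\label{tab:sizes}
\end{table}

The proof also shows why the second level escapes the difficulties of communication complexity. A player can share a long string between the two hubs only if the opponent still has a move left with which to challenge the copies. In the last move there is no such check, and shared information must pass through the cut. A two-move game thus has one long quantifier followed by a very short one. Lemma~\ref{lem:keys} exploits exactly this imbalance.

\section{Distributed Interactive Proofs}\label{sec:ip}

Replacing Adam by a source of randomness leads to the distributed interactive proofs of Kol, Oshman and Saxena~\cite{KOS18}. For centralized Arthur--Merlin proofs, any constant number of turns can be reduced to two at polynomial cost~\cite{BM88}. We show that this fails in networks.

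\subsection{The Model}

In a turn of \emph{Merlin}, the prover makes a move of size $s(n)$. In a turn of \emph{Arthur}, every node draws $s(n)$ random bits and reveals them to the prover. After the last turn, the nodes run a deterministic verifier of constant radius, which also sees the random bits within that radius. For every assignment of identifiers, the best prover must make all nodes accept with probability at least $2/3$ on graphs in the language, and at most $1/3$ on all other graphs. The classes $\dAM[s]$ and $\dMAM[s]$ correspond to the orders Arthur--Merlin and Merlin--Arthur--Merlin.

\subsection{Two Turns Versus Three}

Let $L_{\mathrm{key}}$ be the language of all graphs that contain a left hub and a right hub whose key sets intersect.

\begin{theorem}[Separation of $\dAM$ and $\dMAM$]\label{thm:ip}
The language $L_{\mathrm{key}}$ belongs to $\dMAM[O(\log n)]$, but not to $\dAM[o(n)]$. The lower bound holds even if the number of random bits is an arbitrary function of $n$, and every node sees all of them.
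\end{theorem}

\begin{proof}
\emph{Upper bound.}
Merlin announces $d$ and points to two nodes $u$ and $v$, which check that they are a left and a right hub of degree $d$. He also gives every node two bits. The first bits of the neighbors of $u$ form a string $a$, and the second bits of the neighbors of $v$ form a string $b$. Each hub checks that its string is one of its keys.

Let $\mathbb F$ be the field with $2^{\lceil\log 3d\rceil}$ elements, in a representation computed from $d$. In Arthur's turn, the first random bits of $u$ determine a uniform element $\rho\in\mathbb F$. Merlin then announces a pair $(\rho',\eta)\in\mathbb F^2$. The node $u$ checks that $\rho'=\rho$ and that $\sum_{i<d}a_i(\rho')^i=\eta$. The node $v$ checks that $\sum_{i<d}b_i(\rho')^i=\eta$.

If there is a common key, Merlin always succeeds. Otherwise, either one of the checks on his first move fails, or $a\neq b$. In the latter case, all nodes accept only if $\rho$ is a root of a fixed nonzero polynomial of degree less than $d$. This has probability less than $1/3$.

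\emph{Lower bound.}
Consider an Arthur--Merlin protocol of radius $r$ on dumbbells with one wire, for a large admissible $d$. We use the notation of Section~\ref{sec:lower}. The dumbbell of $(x,y)$ lies in $L_{\mathrm{key}}$ if and only if $(x,y)\notin D_d$.

For an outcome $\omega$ of the random bits, let $a_\omega(x)\subseteq C$ consist of the restrictions to $I$ of those moves that make all nodes of $A$ accept. Define $b_\omega(y)$ in the same way for $B$. By merging moves, we see that Merlin can answer $\omega$ successfully if and only if $a_\omega(x)\cap b_\omega(y)\ne\emptyset$. So these sets are disjoint with probability at least $2/3$ if $(x,y)\in D_d$, and with probability at most $1/3$ otherwise.

Draw $\ell$ independent outcomes. By Hoeffding's inequality, the probability that at least half of them give the wrong answer for a fixed pair $(x,y)$ is at most $e^{-\ell/18}$. For large $d$, this is less than $M^{-2}$. So there are $\ell$ outcomes of which a strict majority is correct for every pair.

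If $|C|\le\ell$, it follows that $D_d$ itself is simple, which contradicts~\eqref{eq:cover}. Hence $2^{2r(s+1)}\ge|C|>2^{d/8}$. This gives $s(n)=\Omega(n)$ along the sizes of our dumbbells.
\end{proof}

\subsection{Prospects and Limitations}

The separating languages are decidable, but they are not explicit, since the key assignment is found by exhaustive search. It would be desirable to place a natural graph property outside $\Lambda_2$.

Whether $\Lambda_3\ne\Lambda_4$ remains open. For $k=3$, Theorem~\ref{thm:main}(a) rules out certificates of size $o(\log n)$, but not those of size $c\log n$ for a large constant $c$. At that size, two moves are followed by a possible challenge, so both can carry long strings. The summaries in Lemma~\ref{lem:residual} then become longer than the key sets. It is here, one level above $\Lambda_2$, that our method meets the second level of the communication hierarchy.

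\subsection{Related Work}

Dumbbell graphs were used by G\"o\"os and Suomela~\cite{GS16} for lower bounds with one move. The types in Lemma~\ref{lem:residual} are a standard tool. Counting arguments of this kind underlie the strictness of the monadic alternation hierarchy~\cite{MST02}, which Reiter~\cite{Rei24} transferred to locally bounded certificates, and Montealegre, R\'ios-Wilson, Suomela and Theyssier~\cite{MRST26} to anonymous networks. Comparing two strings by recursively comparing positions is also a classical idea. On the second level, such counting stops at $\Omega(\log n)$. The additional exponential in our bounds comes from Lemma~\ref{lem:keys}.

Fixing the outermost choice and bounding the density of the remaining relation is the usual approach to depth-three lower bounds in graph complexity~\cite{PRS88,Juk06}. A nonconstructive counting argument, credited there to Suomela, is used in~\cite{FFH16} to obtain a language outside the entire local hierarchy. Such an argument does not distinguish between levels. In our construction, the randomness is confined to key sets, which makes the language hard for two moves while keeping it easy for three.

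The connection between the local hierarchy and the communication hierarchy of Babai, Frankl and Simon~\cite{BFS86} is due to Feuilloley and Hirvonen~\cite{FH18}. A different hierarchy, in which certificates are unbounded but independent of the identifiers, does collapse to its second level~\cite{BDFO18}.

For interactive proofs, Kol, Oshman and Saxena~\cite{KOS18} showed that the existence of a nontrivial automorphism takes $O(\log n)$ bits with three turns, and at least $\Omega(\log\log n)$ bits with two. These bounds do not separate the two models. Our three-turn protocol uses fingerprints in the same way as theirs. Crescenzi, Fraigniaud and Paz~\cite[Thm~11]{CFP19} showed, in their formulation of the model, that three turns with $\sigma$-bit certificates can be replaced by two turns with $O(n\sigma^2)$-bit certificates. By Theorem~\ref{thm:ip}, the factor $n$ in such a conversion is necessary up to polylogarithmic factors.

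\end{document}
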